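\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\chia}{\chi^{\prime\prime}_{a}}

\title{Adjacent vertex distinguishing total five-colorings\\
of graphs of maximum degree three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite simple graph of maximum degree at most three
has a total five-coloring in which adjacent vertices see different sets
of colors. This confirms a conjecture of Hulgan and determines the
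adjacent vertex distinguishing total chromatic number of every cubic
graph. We decompose a cubic graph into an independent set and a few
kinds of sparse pieces. One edge coloring of an auxiliary bipartite
multigraph colors all edges between the pieces, and explicit
constructions extend these colors to each piece. The proof uses no
computation.
\end{abstract}

\section{Introduction}

\subsection{The problem}

A \emph{total coloring} $\psi$ of a graph $G$ colors its vertices and
edges so that any two adjacent or incident elements have different
colors. The \emph{color set} of a vertex $v$ consists of $\psi(v)$ and
the colors of the edges at $v$. The coloring is \emph{adjacent vertex
distinguishing}, or \emph{AVD}, if the two ends of each edge have
different color sets. Let $\chia(G)$ be the least number of colors in
an AVD total coloring.

Zhang, Chen, Li, Yao, Lu and Wang~\cite{zhang} introduced this parameter
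and conjectured that $\chia(G)\leq\Delta(G)+3$. For $\Delta(G)=3$, the
resulting bound of six was proved by Wang~\cite{wang} and by
Chen~\cite{chen}. Hulgan~\cite{hulgan} gave a short proof, and he
conjectured that five colors always suffice \cite{hulganthesis}; see
also~\cite{luiz}. We prove his conjecture.

\begin{theorem}\label{main}
Every finite simple graph $G$ with $\Delta(G)\leq3$ satisfies
$\chia(G)\leq5$.
\end{theorem}

With four colors, every vertex of degree three sees all the colors, so
the bound is attained whenever two such vertices are adjacent. In a
cubic graph colored with $1,\ldots,5$, the color set of a vertex omits
exactly one number and is therefore determined by its sum. This gives
the following exact values.

\begin{corollary}
If $\Delta(G)=3$ and two vertices of degree three are adjacent, then
$\chia(G)=5$. Every cubic graph has a total coloring with $1,\ldots,5$
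in which adjacent vertices have different color sums, and no smaller
range suffices.
\end{corollary}

\subsection{Background and motivation}

Rosenfeld~\cite{rosenfeld} and Vijayaditya~\cite{vijayaditya} showed
that subcubic graphs are totally five-colorable, and $K_4$ requires five
colors. Theorem~\ref{main} says that the distinguishing condition can be
added to their theorem without a further color.

The five-color bound was previously established for special classes.
Wang and Wang~\cite{wangwang} treated subcubic graphs of small maximum
average degree. Luiz, Campos and de~Mello~\cite{luiz} verified Hulgan's
conjecture for graphs without adjacent vertices of degree three and for
several families of snarks. The general bound $\Delta+3$ is known for
maximum degree four~\cite{lu} and for $3$-degenerate
graphs~\cite{behera}. For cubic graphs, the latter result again gives
six colors.

The difficulty with five colors is that each vertex of a cubic graph
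misses exactly two colors on its edges. One of them becomes the vertex
color and the other remains unused. Both choices must define proper
vertex colorings. For a fixed edge coloring these are parity
constraints, and a cycle can make them inconsistent.

\subsection{Proof strategy}

We reserve two colors $\alpha,\beta$. The vertices of an independent set
receive color $\alpha$, leave $\beta$ unused, and have the other three
colors on their edges. We try to enlarge this set until the components
of the remaining graph are simple enough to color directly.

A component consisting of one edge can never be completed in this way,
and we also avoid four-cycles. We therefore stop short of a maximal
independent set. Proposition~\ref{reduction} shows that a vertex, or a
small configuration playing the same role, can always be removed unless
the component has one of a few explicit forms.

Each of these forms can be colored provided that certain small groups of
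its outgoing edges have distinct colors. Every outgoing edge belongs to
just one such group. The requirements of all the pieces can then be met
together by edge-coloring a bipartite multigraph.

\subsection{Dependencies and outline}

The only external result used is K\H{o}nig's edge-coloring
theorem~\cite{konig}. The passage from cubic to subcubic graphs uses two
standard devices: regular completion and the recoloring of vertices of
small degree.

Section~\ref{prelim} introduces local colorings.
Sections~\ref{paths} and~\ref{threads} color the pieces, and
Section~\ref{structure} proves the reduction that produces them.
Section~\ref{proof} assembles the coloring. Section~\ref{further}
discusses a limitation of the method and the next degree.

\section{Preliminaries}\label{prelim}

\subsection{States}

Graphs are finite and simple unless they are called multigraphs. Until
the last step of Section~\ref{proof}, $G$ is cubic. The color set is
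$\mathbb Z_3\cup\{\alpha,\beta\}$. The elements of $\mathbb Z_3$ are
\emph{digits}, and $\alpha,\beta$ are \emph{Greek colors}.

Suppose that the three edges at $v$ have distinct colors. A \emph{state}
of $v$ is an ordering of the other two colors. Its first entry is the
color of $v$, and its second is the color absent from the color set of
$v$. Two states are \emph{compatible} if their first entries differ and
their second entries differ. Thus an AVD total five-coloring of $G$ is
the same as a proper edge coloring together with states that are
compatible across every edge. States with no common color are always
compatible.

A state, or a vertex having that state, is \emph{plain} if both entries
are digits. This happens when the edges at the vertex have colors
$\alpha,\beta,b$ for a digit $b$. The two possible states are then
\[
 [b,s]=(b+s,\,b-s),\qquad s\in\{1,-1\}.
\]
A state is \emph{safe} if it is compatible with $(\alpha,\beta)$. Plain
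states are safe, as are $(\beta,\alpha)$, $(\beta,y)$ and $(y,\alpha)$
for every digit $y$.

\begin{lemma}\label{states}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every state $S$ and distinct colors $c,d$, at least one of
$(c,d)$ and $(d,c)$ is compatible with $S$.
\item A plain state is compatible with $(\beta,\alpha)$. For each digit
$y$, it is also compatible with at least one of $(\beta,y)$ and
$(y,\alpha)$.
\item The states $[b,s]$ and $[b',s']$ are compatible if and only if
exactly one of the equalities $b=b'$ and $s=s'$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
If both alternatives in (a) or in (b) failed, the given state would have
two equal entries. A plain state has no color in common with
$(\beta,\alpha)$. In (c), the differences of corresponding entries are
$(b-b')\pm(s-s')$. In $\mathbb Z_3$ both are nonzero precisely when
exactly one of $b-b'$ and $s-s'$ is zero.
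\end{proof}

To \emph{adapt} a vertex to a neighbor is to choose its state by
Lemma~\ref{states}(a).

\subsection{Local colorings and groupings}

Let $H$ be an induced subgraph of $G$. Its \emph{boundary edges} are the
edges of $G$ with exactly one end in $H$. A \emph{local coloring} of $H$
consists of a proper coloring of all edges of $G$ that meet $H$, and a
state at each vertex of $H$, such that:
\begin{enumerate}
\item every boundary edge is colored with a digit;
\item the states are compatible across every edge of $H$;
\item every vertex of $H$ incident with a boundary edge has a safe
state.
\end{enumerate}
If $d_H(v)=2$, we write $b(v)$ for the digit on the boundary edge at
$v$.

The \emph{mirror} of a coloring is obtained by exchanging $\alpha$ and
$\beta$ everywhere and then reversing every state. This preserves
compatibility and fixes $(\alpha,\beta)$. Hence the mirror of a local
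coloring is a local coloring with the same boundary digits. It reverses
each plain state and exchanges $(\beta,y)$ with $(y,\alpha)$.

A \emph{grouping} of $H$ is a partition of its boundary edges into
groups of size at most three. In addition, three groups of size two may
be declared \emph{linked}; this is needed only in Lemma~\ref{theta}. An
assignment of digits to the boundary edges \emph{respects} the grouping
if it is injective on each group and the linked groups, if any, omit
three different digits. We call $H$ \emph{good} if it has a grouping
such that every assignment respecting it extends to a local coloring.
When we describe a grouping, each edge not mentioned forms a group by
itself.

The assignments will come from the following theorem.

\begin{theorem}[K\H{o}nig~\cite{konig}]\label{konig}
Every bipartite multigraph of maximum degree at most three has a proper
edge coloring with three colors.
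\end{theorem}

\section{Local colorings of paths and cycles}\label{paths}

\subsection{Tails and paths}

A \emph{tail} at a vertex $w$ of $H$ is a path $wuv$ with $d_H(u)=2$ and
$d_H(v)=1$. Its \emph{tail edge} is $wu$. To attach or delete a tail
means to add or delete $u$ and $v$. A vertex is \emph{tailed} if it has
degree three in $H$ and there is a tail at it.

\begin{lemma}\label{tail}
Let $wuv$ be a tail whose three boundary edges at $u$ and $v$ have
distinct digits. If $wu$ has a Greek color, then for every state of $w$
we can color $uv$ and choose safe states at $u,v$ that are compatible
along the tail.
\end{lemma}

\begin{proof}
By taking mirrors, assume that $wu$ has color $\alpha$. Color $uv$ with
$\beta$ and give $v$ the state $(b(u),\alpha)$. The vertex $u$ is plain,
and its state has no color in common with that of $v$. Adapt $u$ to $w$.
\end{proof}

In all constructions below, these three boundary edges of an attached
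tail form a group, and the tails are completed last. It is therefore
enough to give each tail edge a Greek color.

\begin{lemma}\label{path}
A single vertex is good. Let $H$ be obtained from a path $v_0\cdots v_m$,
where $m\geq2$, by attaching one tail at each of some of its interior
vertices. Suppose that $d_H(v_{m-1})=3$ or $d_H(v_{m-2})\leq2$. Then $H$
is good.
\end{lemma}

\begin{proof}
For a single vertex, group its three boundary edges and use the state
$(\beta,\alpha)$.

For the path, group the two boundary edges at $v_0$. If
$d_H(v_{m-1})=2$, treat $v_{m-2}v_{m-1}v_m$ as an attached tail and put
$t=m-2$. Otherwise group the two boundary edges at $v_m$ and put
$t=m-1$.

Color $v_0v_1$ with $\alpha$ and give $v_0$ the state $(\beta,a)$, where
$a$ is its missing digit. Treat $v_1,\ldots,v_t$ in order, according to
the color of the entering edge $v_{i-1}v_i$.
\begin{enumerate}
\item The entering color is Greek and $d_H(v_i)=2$. Give $v_iv_{i+1}$
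the other Greek color.
\item The entering color is Greek and $v_i$ is tailed. Give the tail
edge the other Greek color. Give $v_iv_{i+1}$ a digit that is not on a
boundary edge at $v_{i+1}$.
\item The entering color is a digit and $v_i$ is tailed. Give
$v_iv_{i+1}$ and the tail edge the two Greek colors, in either order.
\item The entering color is a digit and $d_H(v_i)=2$. Let $y$ be the
digit missing at $v_i$. Either use the state $(\beta,y)$ and color
$v_iv_{i+1}$ with $\alpha$, or use $(y,\alpha)$ and color it with
$\beta$.
\end{enumerate}
In the first three cases $v_i$ is plain, and we adapt it to $v_{i-1}$.
Only rule~2 puts a digit on a path edge. In case~4 the vertex $v_{i-1}$
is therefore plain, and Lemma~\ref{states}(b) supplies a compatible
alternative.

If $t=m-2$, then $d_H(v_t)\leq2$, so $v_tv_{t+1}$ is Greek and
Lemma~\ref{tail} applies. If $t=m-1$, then $v_t$ is tailed and plain.
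When rule~2 was used at $v_t$, give $v_m$ the state $(\beta,\alpha)$.
When rule~3 was used, its two orders allow the states $(\beta,y)$ and
$(y,\alpha)$ at $v_m$, where $y$ is the digit missing there. Choose the
order by Lemma~\ref{states}(b).
\end{proof}

\subsection{Cycles with tails}

\begin{lemma}\label{tailedcycle}
Let $H$ be obtained from a cycle by attaching one tail at each vertex of
a nonempty subset of the cycle. Then $H$ is good.
\end{lemma}

\begin{proof}
Suppose first that all vertices of the cycle $v_1\cdots v_nv_1$ are
tailed. Color the path $v_1\cdots v_n$ with $0,1,0,1,\ldots$. Color
$v_nv_1$ with $1$ if $n$ is even and with $2$ if $n$ is odd. Let $z_i$
be the digit missing at $v_i$. Color the tail edges with $\alpha$, and
use the state $(z_i,\beta)$ for odd $i$ and $(\beta,z_i)$ for even $i$.
This works when $n$ is even. When $n$ is odd, recolor the tail edge at
$v_n$ with $\beta$ and give $v_n$ the state $(0,\alpha)$. It is
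compatible with the states $(1,\beta)$ of $v_1$ and $(\beta,2)$ of
$v_{n-1}$.

Otherwise divide the cycle into consecutive blocks
\[
 u_1\cdots u_m\,p_1\cdots p_r\qquad(m,r\geq1),
\]
where the $u_i$ have degree two and the $p_i$ are tailed. In each block
with $m\geq2$, group the boundary edges at $u_1$ and $u_2$. A
superscript $+$ refers to the next block, which may be the same block.

Put $a=b(u_1)$. If $m\geq2$, put $y=b(u_2)$. If $m=1$, choose a digit
$y\notin\{a,a^+\}$. Let $x$ be the digit other than $a,y$. Color the edge
entering $u_1$ with $x$, and color the path $u_1\cdots u_mp_1$ with
$\alpha,\beta,\alpha,\ldots$. Give the tail edge at $p_1$ the Greek color
not yet used at $p_1$, and give $u_1$ the state $(\beta,y)$.

If $r\geq2$, color $p_1\cdots p_r$ properly with digits so that
$p_{r-1}p_r$ has color $y^+$. Color the tail edges at $p_2,\ldots,p_r$
with $\beta$. Adapt each vertex after $u_1$ in the block to its
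predecessor. The state of $p_r$ consists of $a^+$ and $\alpha$, so it
has no color in common with the state $(\beta,y^+)$ of $u_1^+$.

If $r=1$, give $p_1$ the state
\begin{equation}\label{single}
 (y^+,a^+),
\end{equation}
which is compatible with $(\beta,y^+)$. For $m=1$, it is also compatible
with $(\beta,y)$, because $y\neq a^+$. For $m\geq2$, adapt
$u_m,\ldots,u_2$ in this order, each to its successor. The state of
$u_2$ consists of the two digits other than $y$, so it is compatible
with that of $u_1$.

Every vertex $u_i$ is plain or has a state $(\beta,y)$, and hence is
safe.
\end{proof}

\subsection{Cycles without tails}

\begin{lemma}\label{cycle}
Every induced cycle of length other than four is good.
\end{lemma}

\begin{proof}
Write the cycle as $v_1\cdots v_nv_1$ and put $b_i=b(v_i)$, with indices
modulo $n$. If $n=6$, use two groups, each consisting of the boundary
edges at three consecutive vertices. Otherwise put any two boundary
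edges in one group. In both cases the digits $b_i$ are not all equal.

We start from provisional plain states $S_i=[b_i,s_i]$. If $S_i$ and
$S_{i+1}$ are compatible, they have a common digit $x$, which is first
in one state and second in the other. A \emph{switch} at $v_iv_{i+1}$
colors this edge with $x$ and makes the following changes.
\begin{itemize}
\item At the end where $x$ is first, it is replaced by $\beta$, and the
other cycle edge is required to have color $\alpha$.
\item At the end where $x$ is second, it is replaced by $\alpha$, and
the other cycle edge is required to have color $\beta$.
\end{itemize}
The two new states are safe and compatible, and no new conflict with a
plain state is created. The \emph{type} of the switch is the color
required on $v_{i-1}v_i$. All unswitched edges will be colored
alternately with $\alpha$ and $\beta$. This is possible with no switch
when $n$ is even, and with one switch when $n$ is odd.

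Let $q$ be the number of indices $i$ with $b_i=b_{i+1}$. If $q$ is even,
Lemma~\ref{states}(c) gives signs $s_i$ for which all consecutive states
are compatible. Make one switch if $n$ is odd, and none otherwise.

Suppose that $q$ is odd. Rotate the indices so that $b_n\neq b_1=b_2$,
and choose signs making $S_i,S_{i+1}$ compatible for $1\leq i<n$. The
states $S_n$ and $S_1$ have exactly one common digit $x$, and $x$ also
occurs in $S_2$. Switch at $v_1v_2$ using $x$. Now all consecutive
states are compatible, which completes the proof for odd $n$.

For even $n$, we need a second switch at an edge $v_jv_{j+1}$ with
$4\leq j\leq n-2$. Color the paths $v_2\cdots v_j$ and
$v_1v_n\cdots v_{j+1}$ alternately, starting with the colors required by
the first switch. Their lengths have the same parity, so their last
edges have different colors. Thus the second switch need only have a
specified type, and this type alternates as $j$ increases. Each of the
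following situations provides such a switch.
\begin{enumerate}[label=(\roman*)]
\item We have $b_j=b_{j+1}$. The two common digits of $S_j,S_{j+1}$
give switches of both types.
\item The digits $b_j,b_{j+1},b_{j+2}$ are distinct and $j+1\leq n-2$.
The switch at $v_jv_{j+1}$ has type $\alpha$ exactly when $b_{j+2}$ is
second in $S_{j+1}$. The switch at $v_{j+1}v_{j+2}$ has type $\alpha$
exactly when $b_j$ is first in $S_{j+1}$. These conditions are
equivalent, so the two switches have the same type. One of them has the
type specified for its position.
\item We have $b_{j-1}=b_{j+1}\neq b_j=b_{j+2}$. After a switch at
$v_jv_{j+1}$, the state of $v_j$ has no color in common with $S_{j-1}$,
and the state of $v_{j+1}$ has none in common with $S_{j+2}$. We may
therefore reverse both $S_j$ and $S_{j+1}$ before switching, which gives
either type.
\end{enumerate}
If $n\geq8$, the sequence $b_4,b_5,b_6,b_7$ contains two equal
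consecutive terms, contains three distinct consecutive terms, or
alternates between two digits. Hence one of (i)--(iii) applies.

If $n=6$, the equality $b_1=b_2$ shows that the groups belong to
$v_2,v_3,v_4$ and to $v_5,v_6,v_1$. Consequently
$\{b_3,b_4\}=\{b_5,b_6\}$. Since $q$ is odd, $b_4\neq b_5$, and (iii)
applies with $j=4$.
\end{proof}

\begin{lemma}\label{dumbbell}
If $H$ consists of two disjoint four-cycles and one edge joining them,
then $H$ is good.
\end{lemma}

\begin{proof}
Let the cycles be $pu_1u_2u_3p$ and $p'u_1'u_2'u_3'p'$, joined by $pp'$.
Group the three boundary edges at each cycle, and put $b_i=b(u_i)$ and
$b_i'=b(u_i')$.

If $b_2=b_2'$, color $pp'$ with this digit and color both cycles
alternately with $\alpha,\beta$. Each vertex now meets exactly one
digit, and consecutive vertices of a cycle meet different digits. Use
the sign $1$ on the first cycle and $-1$ on the second. All states are
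compatible by Lemma~\ref{states}(c).

If $b_2\neq b_2'$, reverse the second cycle if necessary so that
$b_1\neq b_1'$. Color each cycle as one block in the proof of
Lemma~\ref{tailedcycle}, with $m=3$, $r=1$, and $pp'$ in place of the
tail edge. Both constructions give $pp'$ the color $\beta$. By
\eqref{single}, its ends have the compatible states $(b_2,b_1)$ and
$(b_2',b_1')$.
\end{proof}

\section{Threads and caps}\label{threads}

\subsection{Threads}

A \emph{thread} from $w$ to $w'$ in $H$ is a path
\[
 w\;u_0u_0'\;p_1\;u_1u_1'\;\cdots\;p_k\;u_ku_k'\;w'\qquad(k\geq0),
\]
together with a tail at each $p_i$, where all $u_i,u_i'$ have degree two
in $H$. We also allow $w=w'$, in which case the path closes to a cycle.
For each $i$, the boundary edges at $u_i$ and $u_i'$ form a group. Write
$y_i=b(u_i')$, and let $x_i$ be the digit omitted by this group.

\begin{lemma}\label{thread}
The edges of a thread and its vertices other than $w,w'$ can be colored,
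with compatible safe states, so that:
\begin{enumerate}
\item the first edge has color $x_0$ and $u_0$ has state $(\beta,y_0)$;
\item the last edge has color $\beta$, and either plain state may be
used at $u_k'$.
\end{enumerate}
In the mirror coloring, $u_0$ has state $(y_0,\alpha)$ and the last edge
has color $\alpha$.
\end{lemma}

\begin{proof}
Color the edge entering $u_i$ with $x_i$, the edge $u_iu_i'$ with
$\alpha$, and the edge leaving $u_i'$ with $\beta$. Color all tail edges
with $\alpha$. Give $u_i$ the state $(\beta,y_i)$. The vertex $u_i'$ is
plain, and its state avoids $y_i$, so either of its states is compatible
with that of $u_i$. For $i\geq1$, adapt the plain vertex $p_i$ to $u_i$
and then adapt $u_{i-1}'$ to $p_i$.
\end{proof}

\begin{lemma}\label{theta}
If $H$ is the union of three threads from $w$ to $w'$, where $w\neq w'$
and the threads are otherwise disjoint, then $H$ is good.
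\end{lemma}

\begin{proof}
Link the first groups of the three threads $T_1,T_2,T_3$. Write
$x^{(i)},y^{(i)}$ for the digits $x_0,y_0$ of $T_i$. The three digits
$x^{(i)}$ are distinct. Since $y^{(2)}\neq x^{(2)}$, we may exchange the
names of $T_1$ and $T_3$ so that $y^{(2)}=x^{(1)}$.

Color $T_1$ by Lemma~\ref{thread} and $T_2$ by its mirror version.
Regard $T_3$ as a thread from $w'$ to $w$, and color it by the mirror
version as well. The edges at $w$ have colors $x^{(1)},x^{(2)},\alpha$.
Give $w$ the state $(x^{(3)},\beta)$. It is compatible with the
neighboring states $(\beta,y^{(1)})$ on $T_1$ and $(x^{(1)},\alpha)$ on
$T_2$. It need not be safe, since $w$ has no boundary edge.

The edges at $w'$ carry $\beta$, $\alpha$ and a digit. Adapt $w'$ to its
neighbor on $T_3$. Finally, in each thread, adapt the last interior
vertex to the end that follows it.
\end{proof}

\subsection{Caps}

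A \emph{cap} with \emph{apex} $w$ is an induced subgraph of one of two
kinds. A \emph{fork} consists of two tails at $w$, and so is a path on
five vertices. A \emph{loop} consists of a thread from $w$ to $w$. The
boundary edge at the apex is the \emph{stem}. We say that $W$ is a
\emph{cap of $H$} if $W$ is contained in $H$ and its stem is the unique
edge of $H$ between $W$ and $H-W$.

\begin{lemma}\label{cap}
Every cap has a grouping, with the stem in a group by itself, such that
every assignment respecting it extends to a local coloring in which the
apex is plain. Either plain state of the apex can be obtained.
\end{lemma}

\begin{proof}
By taking mirrors, it suffices to obtain one plain state. For a fork,
color the two tail edges with $\alpha,\beta$ and apply Lemma~\ref{tail}.

Consider a loop with $k=0$, and put $a=b(u_0)$. Color $wu_0$, $u_0u_0'$
and $u_0'w$ with $\alpha$, $x_0$ and $\beta$, respectively. Give $u_0$
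the state $(\beta,y_0)$ and $u_0'$ the state $(a,\alpha)$. Since
$a\neq y_0$, Lemma~\ref{states}(a) gives a plain state of $w$ compatible
with $(a,y_0)$. This state is compatible with both neighbors.

If $k\geq1$, apply Lemma~\ref{thread} to the thread from $p_1$ through
$u_1$ to $w$. Color $wu_0$, $u_0u_0'$ and $u_0'p_1$ with $\alpha$,
$\beta$ and $\alpha$, and color the tail edge at $p_1$ with $\beta$.
Adapt $p_1$ to $u_1$. Then adapt $u_0',u_0,w,u_k'$ in this order, each
to the vertex treated just before it. These five vertices are plain, and
Lemma~\ref{thread} permits either state at $u_k'$.
\end{proof}

\section{Removing vertices and caps}\label{structure}

\subsection{Blocked trees}

A subcubic tree $B$ is \emph{blocked} if it has an independent set $D$
of vertices of degree three such that every component of $B-D$ is a
single edge. The vertices of $D$ are its \emph{joints}, and the
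components of $B-D$ are its \emph{pairs}. In particular, $K_2$ is
blocked, with $D=\varnothing$. A connected graph is \emph{forbidden} if
it is a blocked tree or a four-cycle.

\begin{lemma}\label{blocked}
The following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item A blocked tree has no path on three vertices all of degree at most
two, and no vertex adjacent to two leaves.
\item If a subcubic graph is obtained from three disjoint blocked trees
by joining a new vertex to one vertex of each, then it is a blocked
tree.
\item Let $B\neq K_2$ be a blocked induced subgraph of a subcubic graph
$H$, joined to $H-B$ by exactly one edge. Then $H$ has a cap that is a
fork.
\end{enumerate}
\end{lemma}

\begin{proof}
Every vertex of degree at most two lies in a pair, and a leaf is paired
with its neighbor. This proves (a). In (b), the three attachment
vertices lie in pairs, so the new vertex can be added to the joints.

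For (c), contract each pair of $B$ to a vertex, and root the resulting
tree at the pair incident with the edge leaving $B$. A joint farthest
from the root has two children, both of which are leaves. The
corresponding pairs form two tails at that joint.
\end{proof}

\subsection{The reduction}

\begin{proposition}\label{reduction}
Let $H$ be a connected induced subgraph of $G$ that is not forbidden.
Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a vertex $w$ with $d_H(w)=3$ such that no component of
$H-w$ is forbidden.
\item There is a cap $W$ of $H$ such that the connected graph $H-W$ is
not forbidden.
\item The graph $H$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (i) and (ii) fail. Degrees are taken in $H$ unless another
graph is specified.

\medskip
\noindent\emph{Excluding forks.}
Suppose that a fork $W$ is a cap of $H$. Then $H-W$ is forbidden. It is
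not blocked, since otherwise $H$ would be blocked by
Lemma~\ref{blocked}(b). Thus $H-W$ is a four-cycle. Deleting its vertex
of degree three from $H$ leaves paths on three and five vertices.
Neither is forbidden, contrary to the failure of (i).

Hence no vertex of degree three has two tails. By
Lemma~\ref{blocked}(c), we obtain the following consequence.
\begin{quote}
$(*)$\quad If a blocked component of $H-w$ is joined to $w$ by exactly
one edge, then it is $K_2$ and forms a tail at $w$.
\end{quote}

\noindent\emph{Four-cycle components.}
Suppose that $d_H(w)=3$ and that a component $C$ of $H-w$ is a
four-cycle. Let $c$ be a neighbor of $w$ on $C$. Since $c$ has degree
three, $H-c$ has a forbidden component.

If $w$ has at least two neighbors on $C$, then $H-c$ is connected. With
exactly two opposite neighbors, $H-c$ has a vertex adjacent to two
leaves. With exactly two consecutive neighbors, the three vertices of
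the path $C-c$ have degree at most two in $H-c$, and one is a leaf. With
three neighbors, we can choose $c$ so that $H-c$ contains a triangle.
None of these graphs is forbidden.

Thus $c$ is the only neighbor of $w$ on $C$. The components of $H-c$ are
the path $C-c$ and a graph $R$ containing $w$ and its two other
neighbors. The graph $R$ must be forbidden, and by $(*)$ it is not
blocked. So $R$ is a four-cycle, and $H$ is good by
Lemma~\ref{dumbbell}.

We may now assume that, for every vertex $w$ of degree three, $H-w$ has
no four-cycle component and therefore has a blocked component.

\medskip
\noindent\emph{All vertices of degree three are tailed.}
In this case delete the unique tail at each of them. What remains is a
single vertex, a path whose ends are leaves of $H$, or a cycle. In the
path case there are at least three vertices, because $H\neq K_2$. The
degree condition of Lemma~\ref{path} holds because no vertex of degree
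three has two tails. Since $H$ is not a four-cycle, it is good by
Lemma~\ref{path}, \ref{tailedcycle} or~\ref{cycle}.

\medskip
\noindent\emph{A vertex $w$ of degree three has no tail.}
Let $B$ be a blocked component of $H-w$. By $(*)$, it is joined to $w$
by $j$ edges, where $j\in\{2,3\}$. These edges end in pairs of $B$.
Contract the pairs of $B$ to obtain a tree $T$, and let $T_0$ be its
smallest subtree containing all pairs adjacent to $w$.

Every joint lies in $T_0$, since otherwise a joint farthest from $T_0$
would have two tails. Each pair outside $T_0$ therefore forms a tail at
a joint. Let $J$ be the multigraph obtained from $T_0$ by adding $w$ and
the $j$ edges. It has minimum degree at least two, and $J-w$ is a tree.
If $j=2$, then $J$ is a cycle. If $j=3$, then $J$ consists of three
internally disjoint paths from $w$ to a second branch vertex. Every
joint of degree two in $J$ is tailed in $H$.

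We claim that no vertex in a pair of $B$ has degree three. Suppose that
$u$ does, and let $u'$ be its partner. The other two neighbors of $u$
are joints or $w$. Hence the pair belongs to $T_0$, and $u$ is adjacent
to a joint $d$. The pair has degree at most three in $J$. Thus either
$u'$ is a leaf, or $u'$ has degree two and the pair is the second branch
vertex. In both cases $H-u$ has one component $R$ containing $w$ and
$d$, and its only possible further component is the isolated vertex
$u'$. So $R$ is blocked.

If $j=3$ and $u'$ is a leaf, then $R$ contains a cycle, which is
impossible. In the remaining cases $d$ has degree two in $J$ and is
tailed. It has degree two in $R$, so its tail contradicts
Lemma~\ref{blocked}(a). This proves the claim.

It follows that each pair in $T_0$ meets exactly two other edges, one at
each of its vertices. In particular, the second branch vertex, if there
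is one, is a joint. Pairs and joints alternate along $T_0$. If $j=3$,
then $H$ is the union of three threads and is good by Lemma~\ref{theta}.

If $j=2$, then $V(B)\cup\{w\}$ induces a loop $W$ that is a cap of $H$.
The graph $H-W$ is a component of $H-w$ joined to $w$ by one edge. It is
not a four-cycle, and by $(*)$ it is not blocked. This contradicts the
failure of (ii).
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
First let $G$ be cubic. None of its components is forbidden. While
vertices remain, apply Proposition~\ref{reduction} to a component $H$ of
the remaining graph. Remove the vertex $w$ in case~(i), the cap $W$ in
case~(ii), or all of $H$ in case~(iii). No forbidden component is ever
created. We obtain a partition of $V(G)$ into pieces $X_1,\ldots,X_t$,
listed in order of removal. The \emph{center} of a piece of type~(i) is
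its vertex, and the center of a piece of type~(ii) is its apex.

Consider an edge between $X_i$ and $X_k$, where $i<k$. Its end in $X_i$
is the center of $X_i$. Its other end has degree at most two once $X_i$
has been removed, so it is not a center. Thus $X_k$ has type~(ii)
or~(iii), and the edge is not the stem of $X_k$.

\medskip
\noindent\emph{Coloring the edges between pieces.}
Give each cap the grouping of Lemma~\ref{cap}, discarding the group
formed by its own stem. Give each piece of type~(iii) a grouping that
shows it to be good. Every edge between two pieces now has exactly one
center as an end and lies in exactly one group, which belongs to the
later piece.

Form a bipartite multigraph with the centers on one side and the groups
on the other. Each edge between two pieces joins its center to its
group. For each linked triple of groups, add a vertex on the side of the
centers and join it to these three groups. All degrees are at most
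three. By Theorem~\ref{konig}, the edges can be properly colored with
digits. The resulting assignment in $G$ respects every grouping and is
injective at each center.

\medskip
\noindent\emph{Coloring the pieces.}
Give each piece of type~(i) the state $(\alpha,\beta)$. Extend the
assignment to a local coloring of every other piece, with a plain apex
in each cap. This gives a proper edge coloring of $G$. The states are
compatible inside each piece. By safety, they are also compatible across
all edges at pieces of type~(i). Only the stems remain to be checked.

Consider the caps in reverse order of removal. By Lemma~\ref{states}(a),
either the coloring of the current cap or its mirror makes the apex
compatible with the other end of the stem. Use that coloring. The other
end lies in a later piece, whose coloring will not change again. Taking
the mirror preserves the boundary digits and safety. At the end, the
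states are compatible across all edges, and $G$ has an AVD total
five-coloring.

\medskip
\noindent\emph{Vertices of smaller degree.}
Now let $\Delta(G)\leq3$. Take two copies of $G$ and add an edge between
the two copies of each vertex of degree less than three. After at most
three repetitions, $G$ is an induced subgraph of a simple cubic graph.
Restrict an AVD total five-coloring of that graph to $G$.

Adjacent vertices of degree three keep their distinct color sets.
Vertices of different degrees have color sets of different sizes. The
ends of an isolated edge are distinguished by their own colors. Hence
equal color sets can occur only on an edge whose ends both have degree
two.

Let $u$ be such an end, and let $A$ be the set of the two colors on its
edges. Say that a neighbor $v$ \emph{excludes} a color $c\notin A$ if
$v$ has color $c$ or has color set $A\cup\{c\}$. In the second case the
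color of $v$ belongs to $A\cup\{c\}$, so each neighbor excludes at most
one color. Recolor $u$ with one of the three colors outside $A$ that
neither neighbor excludes. The total coloring remains proper, $u$ is
distinguished from both neighbors, and no other color set changes.
Repeating this step removes all remaining equalities.
\end{proof}

\section{Further questions}\label{further}

The exclusion of $K_2$ in Section~\ref{structure} is necessary for this
method, because a piece consisting of one edge has no local coloring. If
the edge has a digit, safety forces the state $(\beta,\alpha)$ at both
ends. If it has color $\alpha$, both states begin with $\beta$. If it
has color $\beta$, both end with $\alpha$. For this reason we cannot
simply remove an arbitrary maximal independent set.

The bound $\Delta+2$ does not hold for all graphs of maximum degree
four, since $\chia(K_5)=7$~\cite{zhang}. Seven colors always suffice at
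that degree~\cite{lu}.

\begin{question}
Does every connected graph $G\neq K_5$ with $\Delta(G)=4$ satisfy
$\chia(G)\leq6$?
\end{question}

K\H{o}nig's theorem would still color the edges leaving an independent
set, now with four digits. The remaining components, however, could be
general subcubic graphs, and the constructions of
Sections~\ref{paths} and~\ref{threads} do not cover them.

\begin{thebibliography}{99}

\bibitem{zhang}
Zhang, Z., Chen, X., Li, J., Yao, B., Lu, X., Wang, J.
On adjacent-vertex-distinguishing total coloring of graphs.
\emph{Science in China Series A}, 48 (2005), 289--299.

\bibitem{wang}
Wang, H.
On the adjacent vertex-distinguishing total chromatic numbers of the
graphs with $\Delta(G)=3$.
\emph{Journal of Combinatorial Optimization}, 14 (2007), 87--109.

\bibitem{chen}
Chen, X.
On the adjacent vertex distinguishing total coloring numbers of graphs
with $\Delta=3$.
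\emph{Discrete Mathematics}, 308 (2008), 4003--4007.

\bibitem{hulgan}
Hulgan, J.
Concise proofs for adjacent vertex-distinguishing total colorings.
\emph{Discrete Mathematics}, 309 (2009), 2548--2550.

\bibitem{hulganthesis}
Hulgan, J.
Graph Coloring with Constraints.
Doctoral thesis, University of Memphis, 2010.

\bibitem{luiz}
Luiz, A. G., Campos, C. N., de Mello, C. P.
AVD-total-chromatic number of some families of graphs with
$\Delta(G)=3$.
\emph{Discrete Applied Mathematics}, 217 (2017), 628--638.

\bibitem{rosenfeld}
Rosenfeld, M.
On the total coloring of certain graphs.
\emph{Israel Journal of Mathematics}, 9 (1971), 396--402.

\bibitem{vijayaditya}
Vijayaditya, N.
On total chromatic number of a graph.
\emph{Journal of the London Mathematical Society} (2), 3 (1971),
405--408.

\bibitem{wangwang}
Wang, W., Wang, Y.
Adjacent vertex distinguishing total coloring of graphs with lower
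average degree.
\emph{Taiwanese Journal of Mathematics}, 12 (2008), 979--990.

\bibitem{lu}
Lu, Y., Li, J., Luo, R., Miao, Z.
Adjacent vertex distinguishing total coloring of graphs with maximum
degree 4.
\emph{Discrete Mathematics}, 340 (2017), 119--123.

\bibitem{behera}
Behera, D., Francis, M. C., Pallathumadam, S. K.
Adjacent vertex distinguishing total coloring of 3-degenerate graphs.
arXiv preprint, 2025.
\url{https://arxiv.org/abs/2508.03549}.

\bibitem{konig}
K\H{o}nig, D.
\"Uber Graphen und ihre Anwendung auf Determinantentheorie und
Mengenlehre.
\emph{Mathematische Annalen}, 77 (1916), 453--465.

\end{thebibliography}
\end{document}
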